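\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\underline{\it #1}\ }
\begin{document}

\title{Non-classical rotational inertia without off-diagonal long-range order\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bulk three-dimensional Bose system can show non-classical rotational inertia with no condensate of any order. In the phase model of lattice bosons with the long-range pair repulsion $-g|x|^s$, $0<s<2$, nearly all of the mobile mass decouples from a rotating container at low temperature and weak coupling. For $s\ge1$ the same state has no off-diagonal long-range order, either of single particles or of clusters. For $s<1$ it is almost completely condensed, so that the threshold is sharp.
\end{abstract}
\maketitle

A superfluid fails to follow the slow rotation of its container. Leggett proposed this non-classical rotational inertia (NCRI) as a test of superfluidity in solids \cite{leg}. It is usually derived from Bose-Einstein condensation (BEC), or more generally from off-diagonal long-range order (ODLRO) in some reduced density matrix \cite{odlro}. After the torsional oscillator experiments on solid helium 4 \cite{exp}, Koh argued that Bose statistics and repulsion can produce NCRI in three dimensions without a condensate \cite{koh}. His argument sums one class of diagrams for a contact interaction, and gives an anomaly at the temperature where this series diverges. The other diagrams are not estimated, and the absence of the condensate is not established for the interacting system.

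Several superfluids without a one-body condensate have been discussed. Films are the standard example \cite{kt}. In the two-dimensional Bose liquid with logarithmic repulsion, the zero-point motion of plasmons removes the condensate even in the ground state \cite{mag,hal}, while numerical and approximate work supports superfluidity \cite{coul}. A frustrated bilayer gives another planar example within spin-wave theory \cite{laf}. In three dimensions, a paired superfluid has ODLRO in its two-body density matrix \cite{pair}, and the proposed sliding phases are stiff only along their layers \cite{slide}. To our knowledge, no genuinely three-dimensional model has been shown to have NCRI about every axis and no ODLRO at all.

In this paper, we give such a model. It has one species of bosons, nearest-neighbor hopping, cubic symmetry, and a repulsive pair potential of very long range. {\it The repulsion stiffens the density so much that ODLRO of every order is lost, yet the superfluid fraction stays close to one.} Both statements are proved for the exact Gibbs state, in an open region of temperatures and couplings. We also find exactly how long-ranged a power-law repulsion must be for this to happen in that region. The loss of the condensate follows the mechanism of Ref.~\cite{mag}. The main task is to prove NCRI with no order parameter to rely on. For this we insert a long random exchange cycle into the path integral, and correlate the times of its hops so that it hardly disturbs the density.

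\head{Vacancies and interstitials.}
Let $\Lambda$ be the set of sites of $\mathbb Z^3$ inside a cylinder of radius $L$ and height $2L$. The axis $\hat{\bf z}$ of the cylinder has any orientation relative to the lattice. Each site stands for a cell containing many atoms of mass $m$. The integer $n_x$ is the excess over the commensurate number, so that negative values count vacancies and positive values interstitials. The unitary operator $e^{i\theta_x}$ raises $n_x$ by one. In the sector $\sum_xn_x=0$ we consider the phase (quantum rotor) model of lattice bosons \cite{rotor}, with $\hbar=k_B=1$,
\begin{equation}
H=\frac12(n,Vn)-J\sum_{\langle xy\rangle}\cos(\theta_y-\theta_x),\qquad V(x)=U\delta_{x,0}-g|x|^s .
\label{H}
\end{equation}
Here $(n,Vn)=\sum_{x,y}n_xV(x-y)n_y$, $J>0$, $U,g\ge0$, $U+g>0$ and $0<s<2$. The potential decreases with distance and is therefore repulsive. For $s=1$ the force is constant. From $|x|^s=c_s\int(1-\cos k\cdot x)|k|^{-3-s}d^3k$, with $c_s>0$, one obtains for every real $n$ with zero sum
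\begin{equation}
(n,Vn)=U\sum_xn_x^2+gc_s\int_{\mathbb R^3}\frac{|\hat n(k)|^2}{|k|^{3+s}}\,d^3k .
\label{pos}
\end{equation}
Hence the interaction is positive definite, and the Gibbs state $\langle\cdot\rangle$ at $T=1/\beta>0$ is well defined. The normalized one-body density matrix is $G(x,y)=\langle e^{i(\theta_x-\theta_y)}\rangle$, and the condensate fraction is $f_0=|\Lambda|^{-2}\sum_{x,y}G(x,y)$. Below, $C$ and $c$ denote positive constants which depend only on $s$ and may change from line to line.

\head{Moment of inertia.}
In a frame rotating with angular velocity $\Omega$, the difference $\theta_y-\theta_x$ in Eq.~(\ref{H}) becomes $\theta_y-\theta_x-\Omega A_{xy}$, where $A_{xy}=m\int_x^y(\hat{\bf z}\times{\bf r})\cdot d{\bf r}$. Let $Z(\Omega)$ be the resulting partition function. The symmetry $n\to-n$ gives $\langle n_x\rangle=0$, so the centrifugal potential adds only the classical term $-I_z^c\Omega^2/2$ to the free energy at order $\Omega^2$. The moment of inertia and the superfluid fraction are thus
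\begin{equation}
I_z=I_z^c+T\,\partial_\Omega^2\ln Z\big|_{\Omega=0},\qquad
f_s=\frac{I_z^c-I_z}{I_0},\qquad I_0=J\sum_{\langle xy\rangle}A_{xy}^2 .
\label{fs}
\end{equation}
For large $L$, $I_0\simeq\pi m^2JL^5$ is the rigid-body value for the mobile mass density $m^2J$. By second-order perturbation theory, $I_z^c-I_z$ equals $J\sum A_{xy}^2\langle\cos(\theta_y-\theta_x)\rangle$ minus a nonnegative current susceptibility. Hence $f_s\le1$. We state the results in terms of
\begin{equation}
\eta=\frac TJ+\sqrt{\frac{U+g}{J}} .
\end{equation}

\medskip\noindent{\bf Theorem.} {\it
(1) For $0<s<2$ and every orientation of the axis,
\begin{equation}
\liminf_{L\to\infty}f_s\ge1-C\eta .
\label{T1}
\end{equation}

(2) Let $1\le s<2$ and $0<g\le J$, with $T$, $U$ and $L$ arbitrary. Let $r\ge\max\{1,(T^2/gJ)^{1/(s+1)}\}$ and $R\ge4r$. Let $O$ be a bounded number-conserving operator acting only on the sites whose distance from $x$ is at most $r$ or at least $R$. If $O$ changes the particle number within distance $r$ of $x$ by $q\neq0$, then
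\begin{equation}
|\langle O\rangle|\le\|O\|\exp\left(-c|q|\sqrt{\frac gJ}\int_r^R\varrho^{(s-3)/2}d\varrho\right).
\label{T2}
\end{equation}

(3) For $0<s<1$, including the contact interaction $g=0$,
\begin{equation}
\liminf_{L\to\infty}f_0\ge1-C\eta .
\label{T3}
\end{equation}}

Equation (\ref{T2}) excludes ODLRO of single atoms, of pairs and of any larger cluster, with any local dressing. In particular $G(x,y)$ decays at least as a power for $s=1$, and at least as a stretched exponential for $s>1$. The largest eigenvalue of $G$ is at most its largest row sum. It is therefore $o(|\Lambda|)$ for $s=1$, and bounded as $L\to\infty$ for $s>1$.

We first prepare three tools for parts (1) and (3). In these parts $\eta$ may be assumed small, since $f_s$ and $f_0$ are nonnegative by (A) below. Put $B=\lceil\beta\sqrt{J(U+g)}\rceil$ and measure imaginary time in units of $\beta/B$. The time axis then consists of $B$ windows of unit length. The couplings $J$ and $U+g$ become $K=\beta J/B$ and $\epsilon=\beta(U+g)/B$, which satisfy
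\begin{equation}
K^{-1}\le\eta,\qquad\epsilon\le\eta,\qquad K\epsilon\le1 .
\label{par}
\end{equation}
In these units the lattice differences of $V$ obey
\begin{equation}
|\nabla^kV(x)|\le C\epsilon(1+|x|)^{s-k},\qquad k=2,3,4 .
\label{diff}
\end{equation}

(A) {\it Histories.} A hop is a pair $(e,\tau)$ of an oriented bond $e=(x\to y)$ and a time. It changes $n$ by the dipole $d_e=\delta_y-\delta_x$. For a set $\gamma$ of hops $(e_i,\tau_i)$, define
\[
\partial\gamma=\sum_id_{e_i},\qquad n_\gamma(\tau)=-\sum_id_{e_i}1[\tau<\tau_i],\qquad X(\gamma)=\sum_iA_{e_i}.
\]
A history $\omega$ consists of a final configuration $n$ and a set $\gamma$ of hops, and $n_\omega(\tau)=n+n_\gamma(\tau)$. Its weight is
\[
w(\omega)=e^{-Q(n_\omega,n_\omega)/2},\qquad Q(n,n')=\int_0^B(n(\tau),Vn'(\tau))\,d\tau .
\]
Let $d\omega$ denote the sum over $n$ and the integral over all sets of hops, with a factor $K/2$ for each hop. Let $\mu_\nu$ be the measure $w\,d\omega/Z(0)$ restricted to $\partial\omega=\nu$. The Dyson expansion in the hopping shows that $\mu_\nu$ has total mass $\langle e^{-i(\nu,\theta)}\rangle$. Thus $\mu_0$ is a probability measure, and $G\ge0$. The same expansion gives $Z(\Omega)/Z(0)=\int e^{-i\Omega X}d\mu_0$, and hence the familiar area formula \cite{area}
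\begin{equation}
I_z^c-I_z=T\int X^2d\mu_0 .
\label{area}
\end{equation}

(B) {\it Insertion of hops.} Let $\Gamma$ be a random list of hops with fixed $\partial\Gamma=\nu$ and probability density $p(\gamma)$. We write $\E$ for the average over such lists. If $\omega$ is drawn from $\mu_0$, the distribution of $\omega\cup\Gamma$ has the density
\[
\Phi_\Gamma(\omega)=\sum_{\gamma\subset\omega}\left(\frac2K\right)^{|\gamma|}p(\gamma)\frac{w(\omega\setminus\gamma)}{w(\omega)}
\]
with respect to $\mu_\nu$. The sum runs over ordered lists of distinct hops of $\omega$. For two independent lists with the same $\nu$, we claim that
\begin{equation}
\int\Phi_\Gamma\Phi_{\Gamma'}d\mu_\nu
=\E\sum_MG_M\,e^{Q(n_\Gamma,n_{\Gamma'})}\prod_{(i,j)\in M}\frac2K\,\delta_{e_i,e'_j}\,\delta(\tau_i-\tau'_j),\qquad0\le G_M\le1,
\label{second}
\end{equation}
where $M$ runs over the partial matchings between the two lists.

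Indeed, let $\gamma,\gamma'\subset\omega$ have the common part $\sigma$, with pattern of coincidences $M$. Put $\omega_0=\omega\setminus(\gamma\cup\gamma')$, and let a bar denote reversal of the direction of all hops at fixed times. Since $Q$ is bilinear,
\[
\frac{w(\omega\setminus\gamma)\,w(\omega\setminus\gamma')}{w(\omega)}=e^{Q(n_\gamma,n_{\gamma'})}\,w(\omega_0\cup\bar\sigma).
\]
The union $\gamma\cup\gamma'$ has $|\gamma|+|\gamma'|-|M|$ hops, which leaves the factor $(2/K)^{|M|}$. The remaining integral is $G_M=\int w(\omega_0\cup\bar\sigma)\,d\omega_0/Z(0)\ge0$. It is the time-ordered thermal average of $e^{i(\nu,\theta)}$ and of the unitary hopping operators of $\bar\sigma$. H\"older's inequality for traces gives $G_M\le1$, which proves Eq.~(\ref{second}). For $\nu=0$ one has $G_\emptyset=1$, and a single match on the bond $b=\langle xy\rangle$ gives $G_M=G_b\equiv\langle\cos(\theta_y-\theta_x)\rangle$ for either orientation.

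(C) {\it Random curves.} The inserted hops will follow a curve which rarely meets an independent copy of itself. We use a variant of the unpredictable paths of Ref.~\cite{bpp}. Averaging over such paths before taking a second moment is a known route to long-range order \cite{sync}, and it has recently been applied to BEC in the hard-sphere gas \cite{oai}.

Fix $1/2<\alpha<1$ and a positive integer $\ell$. For $0\le t\le\ell$, let
\begin{equation}
u(t)=\sum_{k\ge0}\sum_j2^{\alpha k}\zeta_{kj}\,(1-|2^{-k}t-j|)_+ .
\label{u}
\end{equation}
The sum includes only the tent functions supported in $[0,\ell]$, and the $\zeta_{kj}$ are independent and uniform in $[-1,1]^2$. Then $u(0)=u(\ell)=0$, $|u|\le C\ell^\alpha$, $|\dot u|\le C$ and $\E u=\E\dot u=0$.

Let $\mathcal F_t$ be generated by the coefficients of the tents which begin before $t$. It determines $u$ on $[0,t]$. For $t'>t$, take the largest $k$ with $2^{k+1}\le\min(t'-t,\ell-t')$. If $k\ge0$, one tent of this scale is supported in $[t,\ell]$ and has a value of at least $1/2$ at $t'$. Given $\mathcal F_t$, the density of $u(t')$ is therefore at most $C2^{-2\alpha k}$. Consequently, for $t'\ge t$, any $v\in\mathbb R^2$ and a fixed positive $p\ne2$,
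\begin{equation}
\E\left[(1+|u(t')-v|)^{-p}\,\middle|\,\mathcal F_t\right]\le C\,[1+\min(t'-t,\ell-t')]^{-\alpha\min(p,2)} .
\label{unp}
\end{equation}
Suppose that $\alpha\min(p,2)>1$, and let $Y=\sum_{t=0}^\ell(1+|u(t)-v(t)|)^{-p}$ for any fixed function $v$. The right-hand side of Eq.~(\ref{unp}) is then summable in $t'$, uniformly in $t$ and $\ell$. Ordering the $k$ values of $t$ in $Y^k$ and averaging from the last one (Khas'minskii's argument), we obtain
\begin{equation}
\E Y\le C,\qquad\E Y^k\le k!\,C^{k-1}\,\E Y .
\label{mom}
\end{equation}

\head{Non-classical rotational inertia.}
We now prove part (1) by inserting one closed loop around the axis. Throughout this part $L$ is large, $\alpha=3/4$ and $\kappa=(2-s)/2$.

(A) {\it Bonds of the loop.} We use cylindrical coordinates $(r,\varphi,z)$. Choose $(r_0,z_0)$ with probability density $\varpi r_0$ in the region
\[
L/\ln L\le r_0\le L-L/\ln L,\qquad|z_0|\le L-L/\ln L .
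\]
The normalization is $\varpi\simeq L^{-3}$. Let $\ell$ be the largest power of two not exceeding $r_0$. Define the closed curve ${\bf r}(t)$ by $\varphi=2\pi t/\ell$ and $(r,z)=(r_0,z_0)+u(t)$. Shift it by a vector uniform in a unit cube, and record the lattice cells through which it passes. This gives a closed lattice path in $\Lambda$. The path makes at most $C$ steps in each unit interval of $t$, where the coordinates of ${\bf r}(t)$ are exponential polynomials of bounded order and small frequency.

Let $f_b$ be the mean net number of passages through the bond $b$. It is the average, over a bounded neighborhood of $b$, of the component along $b$ of the mean current
\[
{\bf j}=\sum_\ell\E\left[\varpi_\ell\big((r,z)-u(t)\big)\left(\hat{\boldsymbol\varphi}+\frac{\ell}{2\pi r}\dot u(t)\right)\right],\qquad t=\frac{\ell\varphi}{2\pi}.
\]
Here $\varpi_\ell$ is the density of $(r_0,z_0)$ restricted to $\ell\le r_0<2\ell$. Boundedly many $\ell$ contribute at any point, so $|{\bf j}|\le CL^{-2}$. At distances larger than $CL^{3/4}$ from the discontinuities of the $\varpi_\ell$, within their support, $\E u=\E\dot u=0$ gives ${\bf j}=\varpi[\hat{\bf z}\times{\bf r}+O(L^{3/4})]$. This covers all of the cylinder except a volume $o(L^3)$. With norms and scalar products taken over bonds, it follows that
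\begin{equation}
\frac{(f,A)^2}{\|f\|^2}=(1-o(1))\|A\|^2,\qquad\|f\|^2\ge\frac cL .
\label{flow}
\end{equation}

At each integer $t$ and along each lattice axis, we add between $1$ and $C$ pairs of opposite hops on a bond next to the path. This does not change $f$. A closed path has equally many steps in opposite directions. We can therefore arrange that each of the six directions occurs exactly $N$ times, where $N/\ell$ is a fixed power of two. Number the hops of each direction in their order along the curve. Their positions $x_i$ satisfy
\begin{equation}
|x_{i+1}-x_i|\le C,\qquad\#\{i:|x_i-x|\le R\}\le CR\quad\mbox{for all $x$ and all $R\ge1$}.
\label{geo}
\end{equation}

For two independent curves, let $\Delta(t)$ be the difference of their coordinates $(r,z)$ at the azimuth of ${\bf r}(t)$, and put
\[
Y=\sum_{t=0}^\ell(1+|\Delta(t)|)^{-2-\kappa}.
\]
At a given azimuth, the coordinates of the second curve have a density of at most $CL^{-2}$, so that $\E Y\le C/L$. Applying Eq.~(\ref{mom}) with $(r_0,z_0)$ and the second curve fixed, and then averaging, we find
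\begin{equation}
\E Y^k\le k!\,C^k/L,\qquad k\ge1 .
\label{Y}
\end{equation}

A point of the second curve whose azimuth differs from that of ${\bf r}(t)$ by $\delta\varphi\le\pi$ lies at a distance of at least $cr_0'\delta\varphi$ from ${\bf r}(t)$. Over this angle the second curve moves by at most $Cr_0'\delta\varphi$. Thus the distance from ${\bf r}(t)$ to the second curve is at least $c|\Delta(t)|$. Let $\rho(e)$ be one plus the distance from a bond $e$ to the second loop. Write $\rho_i=\rho(e_i)$ for the hops of the first loop, and let $P$ be the number of pairs of hops, one from each loop, on a common bond. Then
\begin{equation}
\sum_i\rho_i^{-2-\kappa}\le CY,\qquad P\le CY .
\label{rho}
\end{equation}

(B) {\it Times of the hops.} All times lie in the window $[0,1]$. Since $\partial\Gamma=0$, the disturbance $n_\Gamma$ vanishes outside this window, and inside it
\begin{equation}
n_\Gamma(\tau)=\sum_id_{e_i}\xi_i(\tau),\qquad\xi_i(\tau)=1[\tau_i\le\tau]-\tau .
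\end{equation}
Simultaneous hops would give $n_\Gamma=0$, but would make the delta functions in Eq.~(\ref{second}) infinite. Independent times would give dipole fields too strong for $s\ge1$. We take an intermediate course, a loosened form of Owen's nested sampling \cite{owen}. It is applied independently to the $N$ hops of each direction.

At the start of stage $j=0,1,\dots$, each hop is assigned to a dyadic time interval $D$ of length $2^{-j}$. The stage sends it to the left or the right half of $D$, and these intervals shrink to $\tau_i$. Let $b_j$ be the least power of two not below $(j+2)^2$. As long as $2^jb_j\le N$, cut the indices into consecutive blocks of length $2^jb_j$. The hops of one block which share the same $D$ form a {\it group}. Each group is divided equally between the two halves of $D$, uniformly at random and independently of the others. By induction every group has exactly $b_j$ members. Once $2^jb_j>N$, each hop chooses its half by an independent fair coin. We need three properties of these times.

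(i) Each $\tau_i$ is uniform, and any $k$ of the times have a joint density of at most $C^k$. To see the latter, put $\pi_n=2^{-n}\binom n{\lfloor n/2\rfloor}$, so that $\pi_{n-1}/\pi_n\le(n+1)/n$. The probability that $k'$ given members of a group of size $b$ go to prescribed halves is at most $2^{-k'}$ times
\[
\frac{\pi_{b-k'}}{\pi_b}\le\frac{b+1}{b+1-k'}\le(b+1)^{k'/b}.
\]
The last step holds because the logarithm of the middle expression is convex in $k'\in[0,b]$. The claim follows from $\sum_jb_j^{-1}\ln(b_j+1)<\infty$.

(ii) The probability just considered does not depend on which other hops belong to the group. Therefore, fixing the times of a set $S$ of hops merely prescribes their halves at each stage. The other members of each group remain uniformly distributed over the remaining places.

(iii) Consider a dyadic block $\mathcal I$ of indices, and the largest $j$ with $2^jb_j\le|\mathcal I|$. Every interval $D$ of length $2^{-j}$ contains the same number $2^{-j}|\mathcal I|<2b_{j+1}$ of its times. If no such $j$ exists, then $|\mathcal I|<4$. Hence, for every outcome and every $\tau$,
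\begin{equation}
\Big|\sum_{i\in\mathcal I}\xi_i(\tau)\Big|\le C\ln^2(2|\mathcal I|).
\label{disc}
\end{equation}

(C) {\it Interaction of two loops.} The second loop produces on a bond $e$ the field $\mathcal E_e(\tau)=(d_e,Vn_{\Gamma'}(\tau))$. Let $\nabla\mathcal E_e$ be its change under a unit translation of $e$. For every outcome of $\Gamma'$,
\begin{equation}
|\mathcal E_e(\tau)|\le C\epsilon\,\rho(e)^{-\kappa},\qquad|\nabla\mathcal E_e(\tau)|\le C\epsilon\,\rho(e)^{-1-\kappa}.
\label{field}
\end{equation}
To prove this, take the hops of $\Gamma'$ in one direction, and let $R_i$ be one plus the distance from $e$ to the $i$th of them. Their contribution has the form $\sum_iW_i\xi'_i(\tau)$. By Eqs.~(\ref{diff}) and (\ref{geo}),
\[
|W_i|\le C\epsilon R_i^{-p},\qquad|W_{i+1}-W_i|\le C\epsilon R_i^{-p-1},
\]
with $p=2-s$ for $\mathcal E$ and $p=3-s$ for $\nabla\mathcal E$. Partition the indices into the maximal dyadic blocks with $|\mathcal I|\le R_{\mathcal I}\equiv\min_{\mathcal I}R_i$. On such a block $R_i\le CR_{\mathcal I}$. Maximality gives $|\mathcal I|\ge cR_{\mathcal I}$, unless there is only one block. By Eq.~(\ref{geo}), at most $C$ blocks have $R_{\mathcal I}$ in any range $[R,2R]$. An initial segment of $\mathcal I$ is a union of at most $1+\log_2|\mathcal I|$ dyadic blocks. Summation by parts and Eq.~(\ref{disc}) thus bound the contribution of $\mathcal I$ by $C\epsilon R_{\mathcal I}^{-p}\ln^3(2R_{\mathcal I})$. Summing over $R=2^k\rho(e)$, $k\ge0$, gives Eq.~(\ref{field}).

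Now fix the bonds of both loops, all times of $\Gamma'$, and the times of a set $S$ of hops of $\Gamma$. Let $\E_S$ be the average over the other times, and write $Q=Q(n_\Gamma,n_{\Gamma'})$. We show that
\begin{equation}
|\E_SQ|\le C\epsilon|S|,\qquad\E_Se^Q\le\exp(C\epsilon|S|+C\epsilon^2Y).
\label{key}
\end{equation}
Let $\sigma_{ij}=+1$ or $-1$ according as hop $i$ goes left or right at stage $j$. Let $\phi_{ij}$ be the tent of height $1/2$ on its interval $D$ at the start of that stage. Then $\xi_i=\sum_j\sigma_{ij}\phi_{ij}$, so that
\[
Q=\sum_j\sum_i\sigma_{ij}a_{ij},\qquad a_{ij}=\int\phi_{ij}\,\mathcal E_{e_i}\,d\tau,\qquad|a_{ij}|\le C\epsilon2^{-j}\rho_i^{-\kappa}.
\]
The coefficients $a_{ij}$ are determined by the stages before $j$.

Within a group the signs sum to zero. We may therefore subtract the smallest coefficient of the group, obtaining coefficients $\tilde a_{ij}\ge0$. The members have the same direction and the same tent, and lie within a distance $C2^jb_j$ of each other. If $\rho_*$ is their smallest $\rho_i$, Eq.~(\ref{field}) gives
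\begin{equation}
0\le\tilde a_{ij}\le C\epsilon\,\rho_*^{-\kappa}\min(2^{-j},b_j/\rho_*).
\label{osc}
\end{equation}
Suppose that $k$ members of the group belong to $S$. By (ii), the conditional mean of $\sum_i\sigma_{ij}\tilde a_{ij}$ has modulus at most $2k\max_i\tilde a_{ij}\le Ck\epsilon2^{-j}$. In the stages with independent coins, each member of $S$ likewise contributes at most $C\epsilon2^{-j}$ to the mean. All these conditional means add up to at most $C\epsilon|S|$, which proves the first bound in Eq.~(\ref{key}).

The indicators of a uniform random subset of fixed size are negatively associated \cite{na}. In particular, the mean of a product of nonnegative increasing functions of the individual indicators is at most the product of the means. Together with Hoeffding's bound $\E e^{a(\sigma-\E\sigma)}\le e^{a^2/2}$ for $\sigma=\pm1$, this bounds the conditional exponential moment of the centered sum in a group by $\exp(\frac12\sum_i\tilde a_{ij}^2)$. At each stage, a given hop attains the minimum $\rho_*$ in at most one group. We average stage by stage, using the bound (\ref{osc}), which after summation over the groups no longer depends on the outcome. The total exponent is at most
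\[
C\epsilon^2\sum_i\rho_i^{-2\kappa}\sum_jb_j\min(4^{-j},b_j^2/\rho_i^2)\le C\epsilon^2\sum_i\rho_i^{-2-\kappa}.
\]
The stages with independent coins have $2^{-j}\le CL^{-1}\ln^3L$. Since $\rho_i\le CL$, the sum of their $a_{ij}^2$ obeys the same bound. With Eq.~(\ref{rho}), this proves Eq.~(\ref{key}).

(D) {\it The lower bound.} Put $\Phi=\Phi_\Gamma-\Phi_{\bar\Gamma}$. Insertion adds $\pm X(\Gamma)$ to $X$, so that
\begin{equation}
\int X\Phi\,d\mu_0=2(f,A).
\label{first}
\end{equation}
By the symmetry $n\to-n$, one has $\frac12\int\Phi^2d\mu_0=\int(\Phi_\Gamma\Phi_{\Gamma'}-\Phi_\Gamma\Phi_{\bar\Gamma'})d\mu_0$. We apply Eq.~(\ref{second}) to both terms. In the second, $Q$ changes sign and matched hops have opposite orientations. We estimate the result according to $|M|$, using Eqs.~(\ref{Y}), (\ref{rho}) and (\ref{key}) with $\eta$ small.

For $M=\emptyset$, Jensen's inequality gives $\E e^{-Q}\ge1$. The contribution is at most $\E e^{C\epsilon^2Y}-1\le C\epsilon^2/L$.

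For $|M|=1$, the matched time has density one. On a bond $b$, the mean number of parallel pairs minus that of antiparallel pairs is $f_b^2$. Also $\E_Se^{-Q}\ge e^{-C\epsilon}$. The contribution is thus at most
\[
\frac2K\left[\sum_bG_bf_b^2+\E\,P\left(e^{C\epsilon+C\epsilon^2Y}-e^{-C\epsilon}\right)\right]\le\frac2K\left[\|f\|^2+\frac{C\epsilon}L\right].
\]

For $|M|=k\ge2$, we discard the negative term. There are at most $P^k/k!$ matchings, and by (i) the delta functions give at most $C^k$. The contribution is at most
\[
\E\,e^{C\epsilon^2Y}\sum_{k\ge2}\frac{(CY/K)^k}{k!}\le\frac C{K^2L}.
\]

Adding the three contributions and using Eqs.~(\ref{par}) and (\ref{flow}), we find
\begin{equation}
\int\Phi^2d\mu_0\le\frac4K\|f\|^2(1+C\eta).
\label{norm}
\end{equation}
The same construction can be made in each of the $B$ windows. Loops in different windows have $Q=0$ and no matches, so that Eq.~(\ref{second}) equals one for every choice of orientations. The $B$ functions $\Phi$ are therefore orthogonal. Bessel's inequality, with Eqs.~(\ref{area}), (\ref{first}) and (\ref{norm}), yields
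\begin{equation}
I_z^c-I_z\ge\frac{TBK}{1+C\eta}\,\frac{(f,A)^2}{\|f\|^2}=\frac{1-o(1)}{1+C\eta}\,I_0 ,
\end{equation}
where we used $TBK=J$ and Eq.~(\ref{flow}). This proves part (1).

\head{Absence of the condensate.}
We return to the original units to prove part (2). The idea is that the particle number in a smoothly cut region fluctuates too little for a particle to be transferred into it coherently. We use a time-dependent form of the complex rotation of McBryan and Spencer \cite{ms}.

Let $\|h\|_*^2=\sup_n(h,n)^2/(n,Vn)$, the supremum being over real $n\ne0$ on $\Lambda$ with zero sum. Let $a_x(\tau)$ be real, continuous and piecewise linear in $\tau$, with $a(\beta)=0$. Then
\begin{equation}
\ln\langle e^{\pm(a(0),n)}\rangle\le\int_0^\beta\Big[\frac12\|\dot a\|_*^2+J\sum_b(\cosh\nabla_ba-1)\Big]d\tau .
\label{ms}
\end{equation}
To see this, take a Trotter step $\delta$, and write $a_k=a(k\delta)$ and $h_k=a_{k-1}-a_k$. Since $e^{(a,n)}e^{i\theta_x}e^{-(a,n)}=e^{i(\theta_x-ia_x)}$, the Trotter approximation to ${\rm Tr}\,e^{(a(0),n)}e^{-\beta H}$ equals
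\[
{\rm Tr}\prod_k\left[e^{(h_k,n)-\delta(n,Vn)/2}\;e^{\delta J\sum_b\cos(\nabla_b\theta-i\nabla_ba_k)}\right].
\]
We evaluate it in the $\theta$ representation, including the projection onto $\sum_xn_x=0$ in the first factor. By Poisson summation over this lattice of configurations, the kernel of the first factor is a sum of positive Gaussians whose arguments are shifted by $-ih_k$. Its modulus is at most $\exp(\|h_k\|_*^2/2\delta)$ times its value at $h_k=0$. The modulus of the second factor is at most $\exp[\delta J\sum_b(\cosh\nabla_ba_k-1)]$ times its value at $a_k=0$. We let $\delta\to0$, using Fatou's lemma in the $n$ basis for the left-hand side. This gives Eq.~(\ref{ms}), and the other sign follows from $a\to-a$.

Fix a smooth function $\chi$, equal to one on the unit ball and zero outside the ball of radius two. Put $\chi_\varrho(y)=\chi((y-x)/\varrho)$. For $\varrho\ge1$, Eq.~(\ref{pos}) and the Schwarz inequality give the first of the bounds
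\[
\|\chi_\varrho\|_*^2\le\frac Cg\int|\hat\chi_\varrho(k)|^2|k|^{3+s}d^3k\le\frac C{g\varrho^s},\qquad
\sum_b(\nabla_b\chi_\varrho)^2\le C\varrho,\qquad|\nabla_b\chi_\varrho|\le\frac C\varrho .
\]
With $\varrho$ running over the powers of two in $[r,R/2]$ and $0<\lambda\le1$, choose
\begin{equation}
a(\tau)=\lambda\sum_\varrho\varrho^{(s-1)/2}(1-\omega_\varrho\tau)_+\,\chi_\varrho,\qquad\omega_\varrho=\sqrt{gJ}\,\varrho^{(s+1)/2}.
\label{a}
\end{equation}
The assumption on $r$ ensures $a(\beta)=0$. Since $|\nabla_ba|\le C$, we have $\cosh\nabla_ba-1\le C(\nabla_ba)^2$. By the triangle inequality, the integrand of Eq.~(\ref{ms}) is at most
\[
CJ\lambda^2\Big(\sum_{\varrho:\,\omega_\varrho\tau<1}\varrho^{s/2}\Big)^2\le CJ\lambda^2\sum_{\varrho:\,\omega_\varrho\tau<1}\varrho^s .
\]
Its integral is at most $C\lambda^2\sqrt{J/g}\,\Psi$, where $\Psi=\sum_\varrho\varrho^{(s-1)/2}$. For $\lambda=c\sqrt{g/J}$ with $c$ small, this is at most $\lambda\Psi/4$.

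The function $a(0)$ equals $\lambda\Psi$ within distance $r$ of $x$, and vanishes at distances of at least $R$. We may assume $q>0$, by taking the adjoint otherwise. Then $O=e^{-q\lambda\Psi/2}e^{(a(0),n)/2}Oe^{-(a(0),n)/2}$, and the Schwarz inequality gives
\begin{equation}
|\langle O\rangle|\le\|O\|\,e^{-q\lambda\Psi/2}\langle e^{(a(0),n)}\rangle^{1/2}\langle e^{-(a(0),n)}\rangle^{1/2}\le\|O\|\,e^{-q\lambda\Psi/4}.
\end{equation}
Since $\Psi\ge c\int_r^R\varrho^{(s-3)/2}d\varrho$, part (2) follows. Combining it with part (1), we conclude that {\it for $1\le s<2$, $g>0$ and small $\eta$, the system has nearly complete NCRI and no ODLRO of any order.}

\head{Threshold of the repulsion.}
It remains to prove part (3), for which we insert an open path. We again use the units of Eq.~(\ref{par}). The exponent $s$ enters only through Eq.~(\ref{diff}), which stays true when $s$ is increased. We may thus assume $3/4\le s<1$, and we now put
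\[
\kappa=1-s,\qquad\alpha=1-\kappa/8,\qquad\vartheta=1-\kappa/2 .
\]
The four numbers $2\vartheta$, $\vartheta+\alpha\kappa$, $2\alpha-\vartheta$ and $\alpha(1+2\kappa)$ all exceed one.

(A) {\it The inserted hops.} Take $x\ne y$ at distances of at least $L/\ln L$ from the walls, and let $\ell=\lceil|x-y|\rceil$. Consider the curve ${\bf r}(t)=x+(y-x)t/\ell+u(t)$, with $u$ perpendicular to $y-x$. For $t=1,\dots,\ell$, join the sites nearest to ${\bf r}(t-1)$ and ${\bf r}(t)$ by a shortest lattice path, chosen by a fixed rule. List its bonds in a fixed number of slots with label $t$, some of which may be empty. Put $\lambda_t=1+\min(t,\ell-t)$ and $h_t=\lambda_t^{-\vartheta}$.

The list $\Gamma$ has two {\it items} for each slot. The path item is a hop along the bond of that slot, at a time uniform in $[0,1]$. For the screening item, we draw a new independent copy of the curve and take its bond in the same slot. On this bond we put a forward hop at a time uniform in $[0,h_t]$, and a backward hop at a time uniform in $[0,1]$. All times are independent. Then $\partial\Gamma=\nu\equiv\delta_y-\delta_x$, and the Schwarz inequality gives
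\begin{equation}
1=\Big(\int\Phi_\Gamma d\mu_\nu\Big)^2\le G(x,y)\int\Phi_\Gamma^2d\mu_\nu .
\label{G}
\end{equation}

Given the main curve, the items are independent. In the conditional mean of $n_\Gamma$ the backward hops cancel the path items, leaving
\[
\bar n(\tau)=-\sum_{\rm slots}(1-\tau/h_t)_+\,\E d_e ,
\]
which does not depend on the curve. Write $n_\Gamma=\bar n+\sum_i\psi_i$, where $\psi_i$ is the centered contribution of item $i$. For two independent lists,
\begin{equation}
Q=Q(\bar n,\bar n)+\sum_iQ(\psi_i,\bar n)+\sum_jQ(\bar n,\psi'_j)+\sum_{i,j}Q_{ij},\qquad Q_{ij}=Q(\psi_i,\psi'_j).
\label{split}
\end{equation}

(B) {\it Interaction of two lists.} Any two of our curves satisfy
\begin{equation}
|{\bf r}(t)-{\bf r}'(t')|\ge c\,(|t-t'|+|u(t)-u'(t)|).
\label{sep}
\end{equation}
By Eq.~(\ref{diff}), two dipoles at distance $R$ interact with strength at most $C\epsilon(1+R)^{-1-\kappa}$. Summing over $t'$ and using Eq.~(\ref{unp}), we get
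\[
|Q(\bar n,\bar n)|\le C\epsilon\sum_th_t\,\E(1+|u(t)-u'(t)|)^{-\kappa}\le C\epsilon\sum_t\lambda_t^{-\vartheta-\alpha\kappa}\le C\epsilon .
\]
If $t_i$ is the label of item $i$, then for every outcome
\[
|Q(\psi_i,\bar n)|\le C\epsilon\sum_th_t(1+|t_i-t|)^{-1-\kappa},\qquad|Q_{ij}|\le k_{ij}\equiv C\epsilon(1+|t_i-t_j|)^{-1-\kappa}.
\]
Since $\sum_th_t^2\le C$, Young's inequality shows that the squares of the first bounds sum to at most $C\epsilon^2$. The row and column sums of $k_{ij}$ are at most $C\epsilon$.

Let $\E_*$ be the average with both main curves fixed, and put $Y=\sum_t(1+|u(t)-u'(t)|)^{-1-2\kappa}$. Centering does not increase second moments. By Eq.~(\ref{sep}), pairs of path items therefore contribute at most $C\epsilon^2Y$ to $\sum_{i,j}\E_*Q_{ij}^2$. For the pairs containing a screening item, the same bound is averaged over an independent curve, and gives $C\epsilon^2$ by Eq.~(\ref{mom}). Hence $\sum_{i,j}\E_*Q_{ij}^2\le C\epsilon^2(1+Y)$.

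For fixed $\Gamma'$, the variables $Q_i=\sum_jQ_{ij}$ are independent, centered and bounded by $C\epsilon$. Let $v_i^2$ be their variances and $\Xi=\sum_iv_i^2$. For small $\epsilon$, the average of $\exp(3\sum_iQ_i)$ over the items of $\Gamma$ is at most $e^{9\Xi}$. Let $\Xi_j$ be the infimum of $\Xi$ over item $j$ of $\Gamma'$. Convexity of the square gives $\Xi-\Xi_j\le4\sum_ik_{ij}v_i$. The bounds on the row and column sums then give $\sum_j(\Xi-\Xi_j)^2\le C\epsilon^2\Xi$.

We use the following inequality of Maurer \cite{mau}. If a nonnegative function $\Xi$ of independent variables satisfies $\sum_j(\Xi-\Xi_j)^2\le a\Xi$, then
\[
\ln\E e^{\lambda\Xi}\le\frac{\lambda\,\E\,\Xi}{1-a\lambda/2},\qquad0\le\lambda<2/a .
\]
In our case $\E_*\Xi=\sum_{i,j}\E_*Q_{ij}^2$. We apply H\"older's inequality to the three sums in Eq.~(\ref{split}), and Hoeffding's bound to the two linear ones. The result is
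\begin{equation}
\E_*e^Q\le\exp(C\epsilon+C\epsilon^2Y).
\label{open}
\end{equation}
The same bound holds when any set of the $\psi_i$ and $\psi'_j$ is omitted from Eq.~(\ref{split}). Each omission changes $Q$ by at most $C\epsilon$.

(C) {\it The matchings.} In Eq.~(\ref{second}), omit from $Q$ the items which take part in $M$, at the cost of a factor $e^{C\epsilon|M|}$. The rest of $Q$ is independent of the delta functions, so Eq.~(\ref{open}) applies to it. The time integral of a match is at most $1/h_t$ if the hop of $\Gamma$ is a forward screening hop with label $t$. Otherwise it is one.

We now let each hop of $\Gamma$ choose its partner independently, which only enlarges the sum over $M$ and turns it into a product over items. A hop with label $t$ has at most $C$ possible partners, since their labels are within $C$ of $t$. A screening item of $\Gamma$ meets one of them with probability at most $C\lambda_t^{-2\alpha}$, by Eq.~(\ref{unp}). For fixed $\Gamma'$ these items are independent, and together they give at most
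\[
\prod_{\rm slots}\left(1+\frac CK\lambda_t^{\vartheta-2\alpha}\right)\le e^{C/K}.
\]
Each path item of $\Gamma$ on a bond of $\Gamma'$ gives a factor of at most $1+C/K$. At most $CY$ of them lie on the main path of $\Gamma'$. The screening items of $\Gamma'$ meet the path of $\Gamma$ independently, with probabilities whose sum is at most $C$, and give another factor $e^{C/K}$. With Eq.~(\ref{mom}), we arrive at
\begin{equation}
\int\Phi_\Gamma^2d\mu_\nu\le\E\,e^{C\eta(1+Y)}\le1+C\eta .
\end{equation}
Equation (\ref{G}) now gives $G(x,y)\ge1-C\eta$ for all but a vanishing fraction of the pairs $x,y$. Since $G\ge0$ for the other pairs, part (3) follows.

\head{Discussion.}
At fixed small $\eta$ and $g>0$, the condensate fraction is close to one for $s<1$ and zero for $s\ge1$, while the superfluid fraction is close to one in both cases. (How small $\eta$ must be depends on $s$.) Thus the conclusion of Ref.~\cite{koh}, that NCRI in three dimensions does not require BEC, holds in a stronger form. It requires no ODLRO of any order, and the missing inertia can be nearly the largest that the sum rule permits, down to arbitrarily low temperature.

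The harmonic approximation, which plays no part in the proofs, explains the threshold. The density mode has a frequency of order $\sqrt{gJ}\,k^{-(s+1)/2}$, which is $\omega_\varrho$ of Eq.~(\ref{a}) at $k=1/\varrho$. Its zero-point motion gives a phase variance of order $\sqrt{g/J}\int d^3k\,k^{-(s+5)/2}$, which diverges at small $k$ exactly when $s\ge1$. These fluctuations are longitudinal, and rotation, being a transverse probe, is almost insensitive to them.

The limits of the result should be kept in view. Equation (\ref{H}) is the large-occupation form of the lattice Bose gas at commensurate filling, and $I_z$ is the linear response, taken before $L\to\infty$. The repulsion is of far longer range than any force between helium atoms, and we draw no conclusion about solid helium 4. Nor does the theorem justify the diagram summation of Ref.~\cite{koh}. For a contact interaction, part (3) shows that NCRI is accompanied by a condensate throughout the regime treated here. Whether short-range forces at strong coupling can give NCRI about every axis without ODLRO, with the particle number as the only conserved charge, is not decided by this work.

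\end{document}
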